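\documentclass[11pt]{article}
\usepackage{a4wide,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\mi[1]{\operatorname{mi}({#1})}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\supp{\operatorname{supp}}
\newcommand\codim{\operatorname{codim}}
\newcommand\rank{\operatorname{rank}}
\newcommand\pd{\operatorname{pd}}

\begin{document}

\begin{center}
{\bf \Large Minimal monomial ideals and linear presentations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Phan proved that a monomial ideal with a linear resolution is the minimal ideal of its lcm-lattice, up to polarization and a common factor, and he characterized the lattices that occur. We give a short proof of these results which stays inside the lattice and uses no duality or induction on dimension. It also shows that linear first syzygies are enough to force minimality.
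\end{abstract}

\section{Introduction}

We give a short proof of Phan's theorem on minimal monomial ideals and linear resolutions~\cite{Phan}. The lcm-lattice $LCM(I)$ of a monomial ideal $I$ consists of the least common multiples of sets of minimal generators, ordered by divisibility. Gasharov, Peeva, and Welker showed that the homology of its lower intervals gives the Betti numbers of $I$ (\cite{GPW}). Phan realized each finite atomic lattice $\hat L$ as the lcm-lattice of a squarefree ideal $M(L)$, called its minimal ideal. His theorem on linear resolutions has three parts (\cite{Phan}, Theorem 5.2, Corollary 5.9, and Theorem 5.8). If $LCM(I)\cong\hat L$ and $I$ has a linear resolution, then $M(L)$ has one too. In that case $I$ differs from $M(L)$ only by polarization and a common factor. Lastly, $M(L)$ has a linear resolution exactly when $L$ is Cohen-Macaulay and the degree rises by one along every cover above the atoms.

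Phan's proof passes to the Alexander dual by the Eagon-Reiner theorem (\cite{ER}). It shows that a certain codimension one subcomplex of a Cohen-Macaulay complex is Cohen-Macaulay, and then runs several inductions on dimension through the ideal generated by the degrees of the first syzygies. He notes that the third part is close to a theorem of Yuzvinsky (\cite{Yuzvinsky}). Varshavsky recently stated the third part for arbitrary monomial ideals, with a proof described as a reformulation of Phan's (\cite{Varshavsky}). The condition on covers has been checked directly in special cases: by Varshavsky for ideals with linear quotients, and by Nevo and Peeva, in the form of gradedness, for edge ideals of gap-free graphs (\cite{NP}).

In Section~\ref{realizations section} we recall the construction of $M(L)$ and its universal property. The results and ideas of that section are Phan's; we include condensed proofs so that nothing from~\cite{Phan} has to be assumed.

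In Section~\ref{linearity section} we prove all three parts. The one substantial step is Lemma~\ref{cover lemma}, which obtains the condition on covers from a single disconnected interval. Minimality follows in a few lines, and inheritance follows from minimality, which reverses the original order. Since the lemma looks only at first syzygies, minimality holds for every linearly presented ideal. The outside results used for the three parts are the Betti number formula of~\cite{GPW} and, for the third part only, the crosscut theorem.

\section{Squarefree Realizations}\label{realizations section}

Fix a field $k$ and a finite atomic lattice $\hat L$, and put $L=\hat L-\{\hat0,\hat1\}$. We assume $\hat L$ has at least two atoms; this only leaves out principal ideals, for which $L$ is empty and the construction degenerates. Let $\mi{L}\subset L$ be the set of meet-irreducible elements, that is, the elements with exactly one upper cover. They separate the elements of $\hat L$:
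\begin{equation}\label{separation}
a\nleq b \quad\iff\quad \text{some } l\in\mi{L} \text{ has } b\leq l \text{ and } a\nleq l.
\end{equation}
Indeed, if $l$ is maximal subject to $b\leq l$ and $a\nleq l$, then $l\vee a$ is its only cover; the converse is clear. In the ring $k[L]:=k[x_l:\,l\in\mi{L}]$ set
\begin{equation}\label{x formula}
x(a):=\prod_{l\in\mi{L},\ a\nleq l}x_l \qquad (a\in\hat L).
\end{equation}
The {\em minimal ideal} $M(L)$ is generated by the $x(a)$ with $a$ an atom.

\begin{theorem}[\cite{Phan}, Theorem 2.1]\label{construction theorem}
The map $a\mapsto x(a)$ is an isomorphism from $\hat L$ to $LCM(M(L))$.
\end{theorem}
\begin{proof}
By~\eqref{separation}, $x(a)$ divides $x(b)$ if and only if $a\leq b$. Also $x(\hat0)=1$ and $x(a\vee b)=\lcm(x(a),x(b))$, since $a\vee b\leq l$ means $a\leq l$ and $b\leq l$. So the atoms give the minimal generators of $M(L)$, and their joins, which exhaust $\hat L$, give the least common multiples.
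\end{proof}

From now on $I\subset S:=k[y_1,\ldots,y_n]$ is a monomial ideal with $LCM(I)\cong\hat L$, and $y(a)$ is the monomial corresponding to $a\in\hat L$. The homology of an open interval means the reduced homology of its order complex with coefficients in $k$.

\begin{theorem}[\cite{GPW}, Theorem 2.1]\label{betti theorem}
Let $i\geq1$. For $b\neq\hat0$ the $i$th Betti number of $S/I$ in multidegree $y(b)$ is $\dim_k\tilde H_{i-2}\big((\hat0,b)\big)$. In all other multidegrees it is zero.
\end{theorem}

Polarization replaces each power $y_i^e$ by a product $y_{i,1}\cdots y_{i,e}$ of new variables. It respects degree, divisibility, lcm, and gcd, so it preserves the lcm-lattice and, by Theorem~\ref{betti theorem}, the graded Betti numbers. The next theorem says that $M(L)$ is the smallest squarefree realization of $\hat L$.

\begin{theorem}[\cite{Phan}, Theorem 2.8]\label{universal theorem}
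Suppose $I$ is squarefree.
\begin{itemize}
\item[(i)] There is an injection $\phi:k[L]\to S$ of $k$-algebras, taking variables to variables, with $I\subset\phi(M(L))S$. In particular $n\geq\#\mi{L}$, and $\phi$ is an isomorphism if equality holds.
\item[(ii)] There is a union-preserving injection $\rho:2^{\mi{L}}\to2^{[n]}$ with $\rho(\supp x(a))=\supp y(a)$ for all $a\in\hat L$.
\end{itemize}
\end{theorem}

The proof rests on a formula for $y(a)$ parallel to~\eqref{x formula}; compare~\cite{Phan}, Lemma 2.9, and the labelings of Mapes (\cite{Mapes}). Let $I$ be squarefree. The elements $a$ with $y_i\nmid y(a)$ form an order ideal which contains $\hat0$ and is closed under joins. If $z_i$ is its largest element, then
\begin{equation}\label{y formula}
y(a)=\prod_{i:\ a\nleq z_i}y_i .
\end{equation}

\begin{lemma}\label{onto lemma}
If $I$ is squarefree, then each $l\in\mi{L}$ equals $z_i$ for some $i$.
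\end{lemma}
\begin{proof}
Let $l'$ be the cover of $l$, and let $y_i$ divide $y(l')$ but not $y(l)$. Then $l\leq z_i$ and $l'\nleq z_i$. Everything strictly above $l$ is at least $l'$, so $z_i=l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal theorem}]
Send each $x_l$ to a variable $y_i$ with $z_i=l$. By~\eqref{x formula} and~\eqref{y formula} the image of $x(a)$ divides $y(a)$, which proves (i). For (ii) put
$$\rho(F):=\{i:\,z_i\in F\}\cup\{i:\,z_i\notin\mi{L}\text{ and }z_i\leq l\text{ for some }l\in F\}.$$
This map preserves unions. It is injective because $F=\mi{L}\cap\{z_i:\,i\in\rho(F)\}$ by Lemma~\ref{onto lemma}. By~\eqref{separation} it sends $\{l\in\mi{L}:\,a\nleq l\}$ to $\{i:\,a\nleq z_i\}$.
\end{proof}

\begin{corollary}[\cite{Phan}, Proposition 5.1(ii)]
The ideal $I$ is Cohen-Macaulay if and only if $M(L)$ is Cohen-Macaulay and has the same codimension as $I$.
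\end{corollary}
\begin{proof}
Polarization preserves codimension (\cite{HH}, Corollary 1.6.3), so take $I$ squarefree. Theorems~\ref{universal theorem} and~\ref{betti theorem} give
$$\codim I\leq\codim M(L)\leq\pd k[L]/M(L)=\pd S/I,$$
and an ideal is Cohen-Macaulay when its codimension equals the projective dimension of its quotient.
\end{proof}

\section{Inherited Linearity}\label{linearity section}

The ideal $I$ has a {\em linear resolution} if, for some $d$ and all $i\geq1$, the $i$th Betti numbers of $S/I$ vanish outside total degree $d+i-1$. It is {\em linearly presented} if this holds for $i=1,2$.

Let $g$ be the greatest common divisor of the minimal generators of $I$. Write $I^\circ$ for the ideal obtained by dividing these generators by $g$, polarizing, and dropping from the ring any variable that no longer occurs. Then $LCM(I^\circ)\cong\hat L$, and the degree of each element other than $\hat0$ has been lowered by $\deg g$. By Theorem~\ref{betti theorem}, $I^\circ$ is linearly presented, or has a linear resolution, exactly when $I$ does.

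\begin{theorem}\label{main theorem}
If $I$ is linearly presented, then $I^\circ=M(L)$ after renaming the variables. In particular, if $I$ has a linear resolution, then $M(L)$ has a linear resolution.
\end{theorem}

We first show that each cover above the atoms adds one variable. The connectivity of lower intervals was used in a similar way by Bigdeli, Herzog, and Zaare-Nahandi to obtain their path criterion for linear presentation (\cite{BHZ}, Corollary 2.2).

\begin{lemma}\label{cover lemma}
Let $I$ be linearly presented. If $b$ covers $a\neq\hat0$, then $y(b)/y(a)$ is a variable.
\end{lemma}
\begin{proof}
Let $d$ be the degree of the generators. Choose $c\leq b$ minimal subject to
$$c\nleq a\qquad\text{and}\qquad c\wedge a\neq\hat0;$$
the element $b$ itself meets both conditions. By minimality, $(\hat0,c)$ is the union of
$$U=\{u\in(\hat0,c):\,u\leq a\}\qquad\text{and}\qquad V=\{v\in(\hat0,c):\,v\wedge a=\hat0\}.$$
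The set $U$ contains $c\wedge a$. Since $\hat L$ is atomic, some atom lies below $c$ but not below $a$, and it belongs to $V$. For $u\in U$ and $v\in V$ we have $u\wedge v=\hat0$, so $u$ and $v$ are incomparable. Thus $(\hat0,c)$ is disconnected, and Theorem~\ref{betti theorem} with $i=2$ gives $\deg y(c)=d+1$.

As $b$ covers $a$, we have $b=a\vee c$. The monomials $y(a)$ and $y(c)$ have the common divisor $y(c\wedge a)$, whose degree is at least $d$. Hence $\deg y(b)\leq\deg y(a)+(d+1)-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
Replace $I$ by $I^\circ$. Each variable $y_i$ now divides some generators but not all, so $z_i\neq\hat0,\hat1$. Let $b$ be any cover of $z_i$. The variable $y_i$ divides $y(b)$ but not $y(z_i)$, so Lemma~\ref{cover lemma} forces
$$y(b)=y_i\cdot y(z_i).$$
This equation shows that $z_i$ has only one cover, and that $z_i$ determines $i$. Together with Lemma~\ref{onto lemma}, it makes $i\mapsto z_i$ a bijection from $[n]$ to $\mi{L}$. Renaming $y_i$ as $x_{z_i}$ turns~\eqref{y formula} into~\eqref{x formula}.
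\end{proof}

\begin{example}
The edge ideal $(y_1y_2,y_2y_3,y_3y_4,y_4y_5,y_5y_1)$ of the pentagon is linearly presented, so it is minimal, although its resolution is not linear. The ideal $(y_1y_2,y_3y_4)$ has minimal ideal $(x_1,x_2)$. So generation in one degree does not imply minimality, and linearity need not pass from $M(L)$ back to $I$.
\end{example}

It remains to characterize the lattices. The poset $L$ is {\em Cohen-Macaulay} over $k$ if $\hat L$ is graded and, for all $a<b$ in $\hat L$, the interval $(a,b)$ has homology only in its top dimension $\rank b-\rank a-2$. We will use the crosscut theorem in the following form (\cite{Bjorner}, Theorem 10.8): in a finite lattice, a nonempty open interval $(a,b)$ is homotopy equivalent to the simplicial complex whose faces are the sets of covers of $a$ with join strictly below $b$.

Phan's characterization is the case $I=M(L)$ of the next theorem; the formulation for general $I$ is essentially that of~\cite{Varshavsky}.

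\begin{theorem}\label{characterization theorem}
The ideal $I$ has a linear resolution if and only if
\begin{itemize}
\item[(i)] $L$ is Cohen-Macaulay over $k$, and
\item[(ii)] $\deg y(b)=\deg y(a)+1$ whenever $b$ covers $a\neq\hat0$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{cover lemma} we may assume (ii). A maximal chain of $\hat L$ through the atom $a$ then has length $\deg y(\hat1)-\deg y(a)+1$. So $\hat L$ is graded if and only if $I$ is generated in a single degree $d$. A linear resolution gives the latter and (i) gives the former, so we may assume both. Then $\deg y(b)=d+\rank b-1$ for $b\neq\hat0$. By Theorem~\ref{betti theorem}, the resolution is linear if and only if each interval $(\hat0,b)$ has homology only in dimension $\rank b-2$.

We finish by showing that (ii) alone takes care of the intervals $(a,b)$ with $a\neq\hat0$. There is nothing to check if the interval is empty. Otherwise, the covers of $a$ below $b$ correspond to monomials $y(a)v_1,\ldots,y(a)v_s$, where $v_1,\ldots,v_s$ are distinct variables. The join of those indexed by $J\subset[s]$ corresponds to $y(a)\prod_{j\in J}v_j$, so it can equal $b$ only for $J=[s]$. If it never equals $b$, the crosscut complex is a simplex and $(a,b)$ is contractible. If it does, then $s=\rank b-\rank a$ and the crosscut complex is the boundary of a simplex on $s$ vertices, a sphere of dimension $\rank b-\rank a-2$.
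\end{proof}

The last paragraph is the usual argument for the lattice of an antimatroid (compare~\cite{EJ}). That (ii) controls the intervals with $a\neq\hat0$ was observed by Varshavsky, who shows that they are semimodular and uses this to study shellability (\cite{Varshavsky}).

Combining the two theorems gives a criterion that mentions only the lattice.

\begin{corollary}
The lattice $\hat L$ is the lcm-lattice of an ideal with a linear resolution if and only if $L$ is Cohen-Macaulay over $k$ and, whenever $b$ covers $a\neq\hat0$, exactly one $l\in\mi{L}$ has $a\leq l$ and $b\nleq l$.
\end{corollary}
\begin{proof}
By Theorems~\ref{construction theorem} and~\ref{main theorem}, such an ideal exists if and only if $M(L)$ is one. Apply Theorem~\ref{characterization theorem} to $M(L)$, noting that the number of such $l$ is $\deg x(b)-\deg x(a)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHZ} M. Bigdeli, J. Herzog, and R. Zaare-Nahandi. On the index of powers of edge ideals. arXiv:1408.5475.

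\bibitem{Bjorner} A. Bj\"orner. Topological methods. In {\em Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{ER} J. A. Eagon and V. Reiner. Resolutions of Stanley-Reisner rings and Alexander duality. {\em J. Pure Appl. Algebra}, 130:265--275, 1998.

\bibitem{EJ} P. H. Edelman and R. E. Jamison. The theory of convex geometries. {\em Geom. Dedicata}, 19:247--270, 1985.

\bibitem{GPW} V. Gasharov, I. Peeva, and V. Welker. The lcm-lattice in monomial resolutions. {\em Math. Res. Lett.}, 6:521--532, 1999.

\bibitem{HH} J. Herzog and T. Hibi. {\em Monomial Ideals}. Graduate Texts in Mathematics 260. Springer, 2011.

\bibitem{Mapes} S. Mapes. Finite atomic lattices and resolutions of monomial ideals. arXiv:1009.1430.

\bibitem{NP} E. Nevo and I. Peeva. $C_4$-free edge ideals. {\em J. Algebraic Combin.}, 37:243--248, 2013.

\bibitem{Phan} J. Phan. Minimal monomial ideals and linear resolutions. arXiv:math/0511032.

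\bibitem{Varshavsky} R. Varshavsky. Linear quotients, linear resolutions and the lcm-lattice. arXiv:2507.23520.

\bibitem{Yuzvinsky} S. Yuzvinsky. Cohen-Macaulay rings of sections. {\em Adv. Math.}, 63:172--195, 1987.

\end{thebibliography}

\end{document}
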